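\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HF}{H^{\mathrm F}_\alpha}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamics of a strongly coupled polaron on long time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fr\"ohlich dynamics of Pekar product states for large coupling constant $\alpha$, without assuming that the electron is in its ground state. We show that in general every approximation by a single Pekar product, including that of Landau and Pekar, breaks down at times of order $\alpha$. If the initial field has Coulomb decay and the occupied eigenvalues are simple and negative, then an explicit superposition of Pekar products is accurate in norm for times $o(\alpha^2/\ln\alpha)$. This time scale is optimal. At times of order $\alpha^2$ the phonon field is a statistical mixture of classical fields.
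\end{abstract}

\maketitle

\section{Introduction and main results}

An electron in a polar crystal is coupled to the optical vibrations of the lattice. In Fr\"ohlich's model \cite{Fr}, written in the strong coupling units of \cite{FrSc}, this system has the Hamiltonian
$$
\HF=p^2+a(G)+a^*(G)+\mathcal N,\qquad G_x(k)=\frac{e^{ik\cdot x}}{|k|},\qquad \mathcal N=\int_{\R^3}dk\,a_k^*a_k,
$$
in $L^2(\R^3)\otimes\F$. Here $p=-i\nabla_x$, $\F$ is the bosonic Fock space over $L^2(\R^3)$, and $a=\alpha^{-1}b$, where $[b(f),b^*(g)]=\langle f,g\rangle$. We study the limit $\alpha\to\infty$. The electron then moves on the time scale one, while the phonons have period $2\pi\alpha^2$. Throughout, $\alpha\ge2$ and $t\ge0$.

Let $\Omega$ be the vacuum and $W(g)=\exp(a^*(g)-a(g))$. A \emph{Pekar product} is a vector $\psi\otimes W(\alpha^2\phi)\Omega$ with $\psi,\phi\in L^2(\R^3)$. We denote its evolution by
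$$
\Psi(t)=e^{-it\HF}\bigl(\psi\otimes W(\alpha^2\phi)\Omega\bigr).
$$
The action of the classical field $\phi$ on the electron, and that of the electron on the field, are described by
$$
h_\phi=p^2+2\re v_\phi,\qquad v_\phi(x)=\int_{\R^3}\frac{dk}{|k|}\,e^{-ik\cdot x}\phi(k),\qquad \sigma_\psi=\int_{\R^3}dx\,|\psi(x)|^2G_x .
$$

Frank and Schlein \cite{FrSc} proved that
\begin{equation}\label{eq:fs}
\bigl\|\Psi(t)-e^{-it(h_\phi+\|\phi\|^2)}\psi\otimes W(\alpha^2\phi)\Omega\bigr\|^2\le2\alpha^{-2}\|\psi\|_{H^1}^2\,(e^{Ct}-1).
\end{equation}
As noted in \cite{Gr}, their argument extends to $t=o(\alpha)$. On the same time scale, Frank and Gang \cite{FrGa} approximated $\Psi(t)$ by a Pekar product that follows the Landau--Pekar equations
\begin{equation}\label{eq:lp}
i\partial_t\psi_t=h_{\phi_t}\psi_t,\qquad i\alpha^2\partial_t\phi_t=\phi_t+\sigma_{\psi_t}.
\end{equation}
To our knowledge, all results for longer times assume that $\psi$ is the ground state of $h_\phi$. For such data, times $o(\alpha^2)$ were reached by Griesemer \cite{Gr} (for the Pekar minimizer) and by Leopold, Rademacher, Schlein and Seiringer \cite{LRSS}. Times of order $\alpha^2$ were reached, with a Bogoliubov correction, by Mitrouskas \cite{Mi} (for the Pekar minimizer) and by Leopold, Mitrouskas, Rademacher, Schlein and Seiringer \cite{LMRSS}.

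One would like \eqref{eq:lp} to describe \emph{all} Pekar products up to times of order $\alpha^2$. We show that this is false, and we find a replacement.

The essential spectrum of $h_\phi$ is $[0,\infty)$. Let $P_E$ be the eigenprojections of $h_\phi$ and let $P_c=1-\sum_EP_E$. Fix real normalized eigenfunctions $\psi_1,\dots,\psi_m$, $m\ge0$, belonging to distinct simple negative eigenvalues. Each of them drives the field in its own way, according to the $\alpha$-independent system
\begin{equation}\label{eq:branch}
i\partial_\tau\phi_j=\phi_j+\sigma_{u_j},\qquad h_{\phi_j}u_j=e_ju_j,\qquad \phi_j(0)=\phi,\quad u_j(0)=\psi_j,
\end{equation}
with $u_j(\tau)$ real and normalized. This is the adiabatic form of \eqref{eq:lp}; compare \cite{FrGa2}. A simple isolated eigenvalue and its eigenfunction depend smoothly on the field, so \eqref{eq:branch} is a smooth ordinary differential equation in $L^2(\R^3)$. We fix any $\tau_*\in(0,\infty)$ such that on $[0,\tau_*]$ the solutions exist and each $e_j$ stays simple and negative. For $\xi\in\F$ and $\tau=t/\alpha^2\le\tau_*$ we put
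$$
\Psi_j(t;\xi)=\exp\Bigl(-i\alpha^2\int_0^\tau\bigl(e_j-\re\langle\phi_j,\sigma_{u_j}\rangle\bigr)d\tau'\Bigr)\,u_j(\tau)\otimes W(\alpha^2\phi_j(\tau))\,\xi .
$$
To treat the continuous spectrum we assume Coulomb decay, that is,
\begin{equation}\label{eq:decay}
\phi\in L^2(\R^3),\qquad v_\phi\in C^2(\R^3),\qquad|\partial^\gamma v_\phi(x)|\le C(1+|x|)^{-1-|\gamma|}\quad\text{for }|\gamma|\le2 .
\end{equation}
This holds whenever $|k|\phi$ is a Schwartz function. In particular it holds on a dense subset of $L^2(\R^3)$, and for the field $-\sigma_u$ generated by any Schwartz function $u$. For Pekar products our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{eq:decay} and let $\psi=\psi_c+\sum_{j=1}^mc_j\psi_j$ with $\psi_c\in\ran P_c$. Put
$$
\Psi^{\mathrm{app}}(t)=e^{-ith_\phi}\psi_c\otimes W(\alpha^2e^{-it/\alpha^2}\phi)\Omega+\sum_{j=1}^mc_j\Psi_j(t;\Omega).
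$$
If $T_\alpha=o(\alpha^2/\ln\alpha)$, then $\sup_{t\le T_\alpha}\|\Psi(t)-\Psi^{\mathrm{app}}(t)\|\to0$ as $\alpha\to\infty$. If the spectral measure of $\psi_c$ has compact support in $(0,\infty)$, then
$$
\|\Psi(t)-\Psi^{\mathrm{app}}(t)\|^2\le C\alpha^{-2}(1+t\ln\alpha)\qquad\text{for all }t\le\tau_*\alpha^2,
$$
where $C$ depends only on $\phi$, $\psi$ and $\tau_*$.
\end{theorem}

If all eigenvalues of $h_\phi$ are simple and negative, these $\psi$ are dense in $L^2(\R^3)$. By unitarity, the theorem then describes every $\psi$ up to an arbitrarily small error. If $\psi_c=0$, the proof needs only $\phi\in L^2(\R^3)$ and gives the bound without the logarithm.

As in \cite{FrSc}, the initial state need not be an exact product.

\begin{theorem}\label{main2}
Assume \eqref{eq:decay}. Let $\Xi=\Xi_c+\sum_{j=1}^m\psi_j\otimes\xi_j$ with $\Xi_c\in\ran P_c\otimes\F$ and $\xi_j\in\F$ independent of $\alpha$. If $T_\alpha=o(\alpha^2/\ln\alpha)$, then
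$$
\lim_{\alpha\to\infty}\sup_{t\le T_\alpha}\Bigl\|e^{-it\HF}W(\alpha^2\phi)\Xi-W(\alpha^2e^{-it/\alpha^2}\phi)e^{-ith_\phi}\Xi_c-\sum_{j=1}^m\Psi_j(t;\xi_j)\Bigr\|=0 .
$$
\end{theorem}

The logarithm cannot be removed by a better choice of effective equations. Let $\mathcal S_m$ be the set of sums of $m$ arbitrary products $u\otimes\xi$, and let $\mathcal P_m\subset\mathcal S_m$ be the set of sums of $m$ Pekar products. Neither set depends on $\alpha$.

\begin{theorem}\label{optimal}
Assume \eqref{eq:decay} and let $\psi\in L^2(\R^3)$ with $P_c\psi\ne0$. For every $s>0$ there is a $c>0$ such that, for every $m$,
$$
\liminf_{\alpha\to\infty}\ \sup_{t\le s\alpha^2/\ln\alpha}\dist(\Psi(t),\mathcal S_m)\ge c .
$$
\end{theorem}

Heuristically, a free electron with momentum $q$ emits phonons at the golden rule rate $4\pi^2|q|^{-1}\alpha^{-2}\ln\alpha$, and the recoil entangles it with the field.

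Next we explain why a superposition is needed and why the eigenvalues have to be simple. Both facts are visible on the time scale $\alpha$, where no assumption on the data is required. Write $\Phi(g)=b(g)+b^*(g)$ and let
$$
K=\Phi(\phi)+\sum_EP_E\Phi(G)P_E .
$$
This operator is self-adjoint (see Section \ref{sec:alpha}) and independent of $\alpha$.

\begin{theorem}\label{alpha}
For all $\phi\in L^2(\R^3)$, $\Xi\in L^2(\R^3)\otimes\F$ and $s_0>0$,
$$
\lim_{\alpha\to\infty}\sup_{t\le s_0\alpha}\bigl\|e^{-it\HF}W(\alpha^2\phi)\Xi-W(\alpha^2\phi)e^{-it(h_\phi+\|\phi\|^2)}e^{-itK/\alpha}\Xi\bigr\|=0 .
$$
\end{theorem}

\begin{corollary}\label{rank}
Let $\phi,\psi\in L^2(\R^3)$, $m\ge1$ and $s_0>0$. Then $\sup_{t\le s_0\alpha}\dist(\Psi(t),\mathcal P_m)$ has a limit as $\alpha\to\infty$. The limit is zero if and only if $\psi$ is a sum of at most $m$ vectors, each of which lies in $\ran P_c$ or is an eigenfunction for a simple eigenvalue of $h_\phi$.
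\end{corollary}

For $m=1$ this shows that the range $t=o(\alpha)$ is optimal for general data, both for the approximation in \eqref{eq:fs} and for the Landau--Pekar equations. On the time scale $\alpha^2$ the failure of a single classical field becomes macroscopic.

\begin{theorem}\label{mixture}
Assume \eqref{eq:decay} and let $\psi=\psi_c+\sum_{j=1}^mc_j\psi_j$ with $\psi_c\in\ran P_c$. Then, for all $g\in L^2(\R^3)$ and $\tau\in[0,\tau_*]$,
$$
\lim_{\alpha\to\infty}\langle\Psi(\alpha^2\tau),W(g)\Psi(\alpha^2\tau)\rangle=\|\psi_c\|^2e^{2i\im\langle e^{-i\tau}\phi,g\rangle}+\sum_{j=1}^m|c_j|^2e^{2i\im\langle\phi_j(\tau),g\rangle}.
$$
\end{theorem}

Thus, for $\|\psi\|=1$, the field equals $\phi_j(\tau)$ with probability $|c_j|^2$ and $e^{-i\tau}\phi$ with probability $\|\psi_c\|^2$. These fields are distinct for small $\tau>0$, because the $\sigma_{\psi_j}$ are non-zero and distinct (see the end of Section \ref{sec:alpha}).

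Some questions remain open. We do not know whether \eqref{eq:decay} can be dispensed with. For degenerate eigenvalues and for the eigenvalue zero we have only Theorem \ref{alpha}. At times of order $\alpha^2$ we describe the field but not the escaping electron, for which \cite{Er} suggests a linear Boltzmann equation.

Let us outline the proof of Theorem \ref{main}. By linearity the components of $\psi$ can be treated separately. The bound states require an adiabatic expansion, which extends the results of \cite{Mi,LMRSS} to excited states; the quadratic generator appearing in it is taken from these papers. The main work concerns $\psi_c$, where there is no spectral gap. Using the Fefferman--de la Llave decomposition of the Coulomb potential \cite{FeLl}, we label phonons by balls in $\R^3$, in such a way that a phonon interacts with the electron only inside its ball. An electron of positive energy spends a time of order at most $r$ in a ball of radius $r$. We prove this by the multiplier method of Morawetz and of Perthame and Vega \cite{PeVe}. Applying it for each fixed phonon configuration, we bound the absorption of phonons in the \emph{interacting} dynamics. Each dyadic range of radii contributes a constant, which produces the logarithm.

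\section{Form boundedness and local decay}

We write $\epsilon=\alpha^{-1}$, $N=\alpha^2\mathcal N$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$, so that $\HF=p^2+\epsilon\Phi(G)+\epsilon^2N$. We may assume that $\alpha$ is large. Constants $C,c>0$ may depend on the initial data, but not on $\alpha$ or on time.

\subsection{The Hamiltonian in a moving frame}

We recall some facts from \cite[Section 2 and Lemma 10]{FrSc}. One has $\|v_\phi\|_6\le C\|\phi\|$, so multiplication by $v_\phi$ is compact from $H^1$ to $L^2$. Moreover,
\begin{equation}\label{eq:basic}
\|(N+1)^{-1/2}b(G)\Xi\|\le C\|\jp\Xi\|,\qquad\|\jp^{-1}b^*(G)\Xi\|\le C\|(N+1)^{1/2}\Xi\|,
\end{equation}
and $\frac12(p^2+\mathcal N)-C\le\HF\le\frac32(p^2+\mathcal N)+C$. Let $\Q$ be the form domain, with norm $\|(p^2+\mathcal N+1)^{1/2}\Xi\|$, and let $\Q^*$ be its dual. The operators $e^{-it\HF}$ and $W(\alpha^2\phi)$ are bounded on $\Q$, uniformly in $t$, $\alpha$ and bounded $\|\phi\|$, and
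\begin{equation}\label{eq:shift}
W^*(\alpha^2\phi)\HF W(\alpha^2\phi)=h_\phi+\|\phi\|^2+\epsilon\Phi(G+\phi)+\epsilon^2N .
\end{equation}

Let $\phi(\tau)$ be a bounded $C^1$ curve in $L^2(\R^3)$. Put $\sigma=i\partial_\tau\phi-\phi$ and $W_t=W(\alpha^2\phi(\tau))$, where $\tau=\epsilon^2t$. The commutation relations give $iW_t^*\partial_tW_t=\epsilon\Phi(\phi+\sigma)+\re\langle\phi,\phi+\sigma\rangle$. Hence, for $\Xi(0)\in\Q$, the vector
$$
\Xi(t)=\exp\Bigl(-i\alpha^2\int_0^\tau\re\langle\phi,\sigma\rangle\,d\tau'\Bigr)W_t^*e^{-it\HF}W_0\,\Xi(0)
$$
belongs to $C(\Q)\cap C^1(\Q^*)$, satisfies $\|\Xi(t)\|_\Q\le C\|\Xi(0)\|_\Q$, and solves
\begin{equation}\label{eq:frame}
i\partial_t\Xi=H(t)\Xi,\qquad H(t)=h_{\phi(\tau)}+\epsilon\Phi(G-\sigma(\tau))+\epsilon^2N .
\end{equation}

\begin{lemma}\label{stability}
Let $Z\in C(\Q)\cap C^1(\Q^*)$ and $\mathcal R=(i\partial_t-H(t))Z$. Then
$$
\|\Xi(t)-Z(t)\|^2\le\|\Xi(0)-Z(0)\|^2+C\Bigl(\|\Xi(0)\|_\Q+\sup_{[0,t]}\|Z\|_\Q\Bigr)\int_0^t\|\jp^{-1}\mathcal R\|\,dt' .
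$$
\end{lemma}

\begin{proof}
Since $H(t)$ is symmetric, $\frac d{dt}\|\Xi-Z\|^2\le2|\langle\Xi-Z,\mathcal R\rangle|$.
\end{proof}

\subsection{Creation and annihilation operators}

For a ball $B$ of radius $r$ and for $L\ge1$ let
$$
\rho_L(B)=\min\{r^{3/2},r,L\},\qquad\rho_L(\R^3)=L,\qquad\ell(L)=\ln(e+L).
$$
For a time interval $I$ we write $\|u\|_I^2=\int_I\|u(t)\|^2dt$, and for functions on $I\times\R^3$ we define
$$
[u]_{L,I}=\sup_B\rho_L(B)^{-1/2}\|1_Bu\|_I ,
$$
the supremum being over all balls. Hardy's inequality and a dyadic decomposition give
\begin{equation}\label{eq:norms}
[u]_{L,I}\le C\|\jp u\|_I,\qquad\|\jx^{-1}u\|_I+\ell(L)^{-1/2}\|\jx^{-1/2}u\|_I\le C[u]_{L,I}.
\end{equation}

On the set of balls $B=B(y,r)$ we use the measure $d\mu=2\pi r^{-5}dr\,dy$. For every $x$,
\begin{equation}\label{eq:log}
\int d\mu(B)\,\rho_L(B)1_B(x)=C\int_0^\infty\frac{dr}{r^2}\min\{r^{3/2},r,L\}\le C\ell(L).
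\end{equation}
The formula of Fefferman and de la Llave \cite{FeLl} reads
$$
\int d\mu(B)\,1_B(x)1_B(x')=\frac{2\pi^2}{|x-x'|}=\int_{\R^3}\frac{dk}{k^2}\,e^{ik\cdot(x-x')}.
$$
Therefore the map sending $\int dx\,\varrho(x)G_x$ to the function $B\mapsto\int_B\varrho$, for $\varrho\in L^{6/5}$, extends to an isometry $J:L^2(\R^3)\to L^2(d\mu)$. By means of $J^{\otimes n}$ we regard an $n$-phonon vector $\Xi_n$ as a function $\Xi_n(x;Y)$ of $x$ and $Y=(B_1,\dots,B_n)$. In this representation
\begin{align}
(b(G)\Xi_n)(x;B_2,\dots,B_n)&=\sqrt n\int d\mu(B_1)\,1_{B_1}(x)\,\Xi_n(x;Y),\label{eq:ann}\\
(b^*(G)\Xi_{n-1})(x;Y)&=\frac1{\sqrt n}\sum_{i=1}^n1_{B_i}(x)\,\Xi_{n-1}(x;Y\setminus B_i).\label{eq:cre}
\end{align}
Indeed, the matrix elements of both sides between electron functions in $H^1$ agree by the definition of $J$. By Cauchy--Schwarz, \eqref{eq:log} with $L=1$ and Hardy's inequality, the right side of \eqref{eq:ann} is bounded from $H^1$ to $L^2$ in the electron variable. Its adjoint, the right side of \eqref{eq:cre}, is then bounded from $L^2$ to $H^{-1}$. So both formulas extend by continuity.

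The same use of Cauchy--Schwarz in \eqref{eq:ann}, with weight $\rho_L(B_1)$, gives
\begin{equation}\label{eq:annbound}
\|b(G)\Xi_n\|_I^2\le Cn\,\ell(L)\int d\mu^n(Y)\,[\Xi_n(\cdot;Y)]_{L,I}^2 .
\end{equation}

\subsection{The operator $h_\phi$}\label{sec:local}

In this subsection we assume \eqref{eq:decay}, put $h(t)=h_{e^{-i\epsilon^2t}\phi}$, and fix $f\in C_c^\infty(0,\infty)$ with $0\le f\le1$. The following bound is proved in the appendix.

\begin{lemma}\label{resolvent}
Let $h=h_{e^{-i\theta}\phi}$ and let each of $B,B'$ be a ball or $\R^3$. Then
$$
\|1_Bf(h)(h-\lambda-i/L)^{-1}1_{B'}\|\le C\rho_L(B)^{1/2}\rho_L(B')^{1/2},
$$
with $C$ independent of $\theta,\lambda\in\R$, $L\ge1$, $B$ and $B'$.
\end{lemma}

Let $I=[t_0,t_1]$ have length at most $L$. As in Kato's theory of smooth operators \cite{Ka}, the lemma implies
\begin{align}
\Bigl[\int_{t_0}^te^{-i(t-t')h}f(h)1_{B'}F(t')\,dt'\Bigr]_{L,I}&\le C\rho_L(B')^{1/2}\|F\|_I,\label{eq:inhom}\\
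\bigl[e^{-ith}f(h)u_0\bigr]_{L,I}&\le C\|u_0\|.\label{eq:hom}
\end{align}
For \eqref{eq:inhom}, extend $F$ by zero, multiply the integral by $e^{-(t-t_0)/L}$ and apply Plancherel's theorem in $t$. This works equally well for intervals of length $2L$. Then \eqref{eq:hom} follows by taking $B'=\R^3$ and $F(t)=L^{-1}1_{[t_0-L,t_0]}(t)e^{-ith}u_0$.

We will use several times the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Da}. It writes $f(A)$, for self-adjoint $A$, as an integral of $(A-z)^{-1}$ against a compactly supported density that is $O(|\im z|^k)$, with $k$ as large as we wish. Thus a bound on a difference of resolvents that loses a power of $|\im z|^{-1}$ for bounded $z$ carries over to $f$.

\begin{lemma}\label{local}
There are $c_0,C>0$ with the following property. Let $L\ge1$ satisfy $\epsilon^2L\ell(L)\le c_0$, and let $I=[0,T]$ with $T>0$ arbitrary. Suppose that $u\in C(I;L^2)\cap L^2(I;H^1)$ solves
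$$
i\partial_tu=h(t)u+F_0+\sum_{i=1}^nF_i ,
$$
where $F_0,\dots,F_n\in L^2(I\times\R^3)$ and, for $i\ge1$, $F_i$ vanishes outside a ball $B_i$. Then
$$
[u]_{L,I}^2\le C\Bigl(\|u(0)\|^2+\frac{\|u\|_I^2}{L}+L\|F_0\|_I^2+n\sum_{i=1}^n\rho_L(B_i)\|F_i\|_I^2+\|\jp(1-f(h(t)))u\|_I^2\Bigr).
$$
\end{lemma}

\begin{proof}
Let $I'=[t_0,t_1]\subset I$ have length at most $L$ and put $h=h(t_0)$. On $I'$ the function $D=h(t)-h$ satisfies $|D|\le C\epsilon^2L\jx^{-1}$. We decompose
$$
u=f(h)u+\bigl(f(h(t))-f(h)\bigr)u+\bigl(1-f(h(t))\bigr)u .
$$
To the first term we apply Duhamel's formula for $h$, together with \eqref{eq:inhom} and \eqref{eq:hom}. We split the additional source $Du$ over the dyadic shells $A_j\subset B(0,2^j)$, $j\ge0$. By Cauchy--Schwarz and \eqref{eq:norms} it contributes at most
$$
C\sum_j\min\{2^j,L\}^{1/2}\|1_{A_j}Du\|_{I'}\le C\epsilon^2L\,\ell(L)^{1/2}\|\jx^{-1/2}u\|_{I'}\le Cc_0[u]_{L,I'} .
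$$
Next, $\|\jx^{-1}(h-z)^{-1}\jx\|\le C|\im z|^{-2}$ for bounded $z$, because $[p^2,\jx]\jp^{-1}$ is bounded. Hence $\|\jp(f(h(t))-f(h))\jx\|\le C\epsilon^2L$. By \eqref{eq:norms}, the second term also contributes at most $Cc_0[u]_{L,I'}$. For the third term we use the first bound in \eqref{eq:norms}. If $c_0$ is small, we obtain
$$
[u]_{L,I'}\le C\Bigl(\|u(t_0)\|+L^{1/2}\|F_0\|_{I'}+\sum_{i=1}^n\rho_L(B_i)^{1/2}\|F_i\|_{I'}+\|\jp(1-f(h(t)))u\|_{I'}\Bigr).
$$
Now cut $I$ at the points $t_*+jL$, $j\ge0$. We square the last inequality, sum over the pieces and average over $t_*\in(0,L)$. The average of $\sum_j\|u(t_*+jL)\|^2$ is $L^{-1}\|u\|_I^2$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{main2} and \ref{mixture}}\label{sec:main}

These theorems follow from two propositions, one for each part of the spectrum.

\begin{proposition}\label{bound}
Let $\phi\in L^2(\R^3)$ and let $\xi\in\F$ have finitely many phonons. There is a $C^1$ curve $\xi_j:[0,\tau_*]\to\F$, independent of $\alpha$, such that $\xi_j(0)=\xi$ and, for $t\le\tau_*\alpha^2$,
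$$
\bigl\|e^{-it\HF}(\psi_j\otimes W(\alpha^2\phi)\xi)-\Psi_j(t;\xi_j(\epsilon^2t))\bigr\|^2\le C(\epsilon^2+\epsilon^3t).
$$
\end{proposition}

For the continuous spectrum we use the propagator
$$
\U(t)=W^*(\alpha^2e^{-i\epsilon^2t}\phi)\,e^{-it\HF}\,W(\alpha^2\phi).
$$

\begin{proposition}\label{scattering}
Assume \eqref{eq:decay} and let $f$ be as in Subsection \ref{sec:local}. Let $\psi$ and $\xi$ be normalized, with $f(h_\phi)\psi=\psi$ and $N\xi=\nu\xi$, and let $\Xi(t)=\U(t)(\psi\otimes\xi)$. Then, for all $T\ge0$ and with $s=\epsilon^2T\ln\alpha$,
\begin{align}
\|\Xi(T)-e^{-iTh_\phi}\psi\otimes\xi\|^2&\le C(s+\sqrt{\nu s}),\label{eq:scatnorm}\\
\langle\Xi(T),\mathcal N\Xi(T)\rangle&\le C\alpha^{-2\exp(-C\epsilon^2T)}.\label{eq:scatnumber}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main}, \ref{main2} and \ref{mixture} given the propositions]
Since $\|\xi_j(\tau)-\xi\|\le C\tau$, the case $\xi=\Omega$ gives the error bound in Theorem \ref{main}. The difference in Theorem \ref{main2} is linear and uniformly bounded in $(\Xi_c,\xi_1,\dots,\xi_m)$, and the data covered by the propositions span a dense set. This proves Theorem \ref{main2}, and with it the rest of Theorem \ref{main}.

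For Theorem \ref{mixture} we use
$$
W^*(\alpha^2\phi)W(g)W(\alpha^2\phi)=e^{2i\im\langle\phi,g\rangle}W(g),\qquad\|(W(g)-1)\Xi\|\le2\|g\|\,\|(\mathcal N+\epsilon^2)^{1/2}\Xi\| .
$$
In particular, $W(g)\to1$ strongly as $\alpha\to\infty$. Let $\Psi^{(j)}$ and $\Psi^{(c)}$ be the solutions at time $\alpha^2\tau$ with $\psi$ replaced by $c_j\psi_j$ and by $\psi_c$. Proposition \ref{bound} gives $\|(W(g)-e^{2i\im\langle\phi_j(\tau),g\rangle})\Psi^{(j)}\|\to0$. By \eqref{eq:scatnumber} and density, the same holds for $\Psi^{(c)}$ with the field $e^{-i\tau}\phi$. These $m+1$ vectors are orthogonal by unitarity, and the assertion follows.
\end{proof}

\subsection{Proof of Proposition \ref{bound}}

We drop the index $j$ and use \eqref{eq:frame} along the solution of \eqref{eq:branch}, so that $\sigma=\sigma_u$. Write $h=h_{\phi(\tau)}$ and
$$
M=\Phi(G-\sigma_u),\qquad R=(h-e)^{-1}(1-|u\rangle\langle u|),\qquad\mathcal A=N-\langle u,MRMu\rangle_{L^2(\R^3)} .
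$$
These operators depend smoothly on $\tau$, and $\langle u,Mu\rangle_{L^2(\R^3)}=0$. By \eqref{eq:basic}, $M(N+1)^{-1/2}$ is bounded from $H^1\otimes\F$ to $H^{-1}\otimes\F$, while $R$ is bounded from $H^{-1}$ to $H^1$. Thus $\mathcal A$ is symmetric, changes $N$ by at most two, and $\mathcal A(N+1)^{-1}$ is bounded.

We define $\xi(\tau)$ by $i\partial_\tau\xi=\mathcal A\xi$. To solve this equation, replace $\mathcal A$ by $1_{N\le n}\mathcal A1_{N\le n}$. For each $k$ the commutator of this operator with $(N+1)^k$ is form bounded by $C_k(N+1)^k$, uniformly in $n$. By Gronwall's inequality all moments of $N$ are bounded uniformly in $n$. Duhamel's formula and interpolation then show that the truncated solutions converge in the domain of every $N^k$. The limit is a $C^1$ solution in each of these spaces.

Now put
$$
Z_0=u\otimes\xi,\qquad Z_1=-RMZ_0,\qquad Z_2=R(i\partial_\tau u\otimes\xi-MZ_1).
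$$
Then $(h-e)Z_1=-MZ_0$. Since $\langle u,\partial_\tau u\rangle=0$, the equation for $\xi$ gives $(h-e)Z_2=(i\partial_\tau-N)Z_0-MZ_1$. Hence $Z=Z_0+\epsilon Z_1+\epsilon^2Z_2$ satisfies
$$
(i\partial_t-H(t)+e)Z=\epsilon^3\bigl((i\partial_\tau-N)Z_1-MZ_2\bigr)+\epsilon^4(i\partial_\tau-N)Z_2 .
$$
The right side is $O(\epsilon^3)$ in $H^{-1}\otimes\F$, and the $Z_i$ are bounded in $\Q$. Lemma \ref{stability}, applied to $\exp(-i\alpha^2\int_0^\tau e)Z$, proves the proposition.\qed

\subsection{Localization of the electron energy}

We turn to Proposition \ref{scattering}. For the moment $\psi$ may be any normalized function in $H^1$. By \eqref{eq:frame} with $\sigma=0$, the $n$-phonon components of $\Xi(t)=\U(t)(\psi\otimes\xi)$ solve
\begin{equation}\label{eq:hierarchy}
i\partial_t\Xi_n=(h(t)+\epsilon^2n)\Xi_n+\epsilon b(G)\Xi_{n+1}+\epsilon b^*(G)\Xi_{n-1},\qquad\Xi_{-1}=0 .
\end{equation}
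With $I=[0,T]$ we put
$$
\beta_n=\|b(G)\Xi_n\|_I,\qquad\gamma_n=\|\Xi_n\|_I,\qquad\delta_n=\|\jp(1-f(h(t)))\Xi_n\|_I .
$$
By \eqref{eq:hierarchy}, $\frac d{dt}\sum_{k\ge n}\|\Xi_k\|^2=-2\epsilon\im\langle\Xi_{n-1},b(G)\Xi_n\rangle$. Integrating and summing over $n\ge1$, we get
\begin{equation}\label{eq:flux}
\|N^{1/2}\Xi(T)\|^2\le\nu+2\epsilon\sum_{n\ge1}\beta_n\gamma_{n-1}.
\end{equation}
Since $\Xi(t)$ is bounded in $\Q$, we have $\epsilon^2\sum_nn\gamma_{n-1}^2\le CT$. Together with \eqref{eq:basic} and \eqref{eq:flux} this yields the crude bounds
\begin{equation}\label{eq:crude}
\sum_{n\ge1}n^{-1}\beta_n^2\le CT,\qquad\|N^{1/2}\Xi(T)\|^2\le\nu+CT .
\end{equation}

\begin{lemma}\label{energy}
We have
$$
\bigl\|\jp\bigl(f(h(t))\U(t)-\U(t)f(h_\phi)\bigr)\psi\otimes\xi\bigr\|\le C\epsilon\|(N+1)^{1/2}\Xi(t)\| .
$$
\end{lemma}

\begin{proof}
Let $\mathcal E(t)=h(t)+\epsilon\Phi(G+e^{-i\epsilon^2t}\phi)+\epsilon^2N$. By \eqref{eq:shift}, $f(\mathcal E(t))\U(t)=\U(t)f(\mathcal E(0))$. For $Z\in\Q$ and bounded $z$, \eqref{eq:basic} implies
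$$
\|(\mathcal E(t)-h(t))(h(t)-z)^{-1}Z\|_{\Q^*}\le C\epsilon|\im z|^{-1}\|(N+1)^{1/2}Z\| .
$$
Moreover, $(\mathcal E(t)-z)^{-1}:\Q^*\to\Q$ has norm at most $C|\im z|^{-1}$. Thus
$$
\|(f(\mathcal E(t))-f(h(t)))Z\|_\Q\le C\epsilon\|(N+1)^{1/2}Z\| .
$$
We apply this at times $t$ and $0$, and use that $\U(t)$ is bounded on $\Q$.
\end{proof}

\subsection{Bound on the number of phonons}

From now on $f(h_\phi)\psi=\psi$. The function $\omega(y)=y\ln(e+1/y)$ is increasing and concave, and $\omega(y)\ge y$. With a constant $0<c_1\le\min\{c_0,1\}$ to be chosen, we put
$$
\omega_n=\omega(\epsilon^2(n+1)),\qquad L_n=c_1/\omega_n,\qquad x_n=\epsilon^2\beta_n^2/\omega_n .
$$
Then $\omega_{n+1}\le2\omega_n$ and $x_n\le\beta_n^2/(n+1)$. By \eqref{eq:crude} and Lemma \ref{energy},
\begin{equation}\label{eq:sums}
\sum_{n\ge1}x_n<\infty,\qquad\sum_{n\ge0}\delta_n^2\le C\sum_{n\ge0}\omega_n\gamma_n^2 .
\end{equation}

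Suppose first that $L_n\ge1$. Since $L_n\le(\epsilon^2(n+1))^{-1}$, we have $\epsilon^2(n+1)\ell(L_n)\le\omega_n$. In particular, $\epsilon^2L_n\ell(L_n)\le c_0$, and \eqref{eq:annbound} gives
$$
x_n\le CX_n,\qquad\text{where}\quad X_n=\int d\mu^n(Y)\,[\Xi_n(\cdot;Y)]_{L_n,I}^2 .
$$
We remove the term $\epsilon^2n$ from \eqref{eq:hierarchy} by a phase. By \eqref{eq:cre}, for almost every $Y$ the function $\Xi_n(\cdot;Y)$ then satisfies the equation of Lemma \ref{local}. Up to this phase, the sources are
$$
F_0=\epsilon\,(b(G)\Xi_{n+1})(\cdot;Y),\qquad F_i=\epsilon n^{-1/2}1_{B_i}\Xi_{n-1}(\cdot;Y\setminus B_i).
$$
Using \eqref{eq:log}, we find
\begin{align*}
\int d\mu^n\,L_n\|F_0\|_I^2&=L_n\omega_{n+1}x_{n+1}\le2c_1x_{n+1},\\
\int d\mu^n\,n\sum_{i=1}^n\rho_{L_n}(B_i)\|F_i\|_I^2&\le C\epsilon^2n\,\ell(L_n)\gamma_{n-1}^2\le C\omega_n\gamma_{n-1}^2 .
\end{align*}
Therefore, with $C$ independent of $n$ and $c_1$,
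\begin{equation}\label{eq:recursion}
X_n\le C\bigl(\|\Xi_n(0)\|^2+c_1^{-1}\omega_n\gamma_n^2+c_1x_{n+1}+\omega_n\gamma_{n-1}^2+\delta_n^2\bigr).
\end{equation}
If $L_n<1$, then by \eqref{eq:basic}
$$
x_n\le C\|\jp\Xi_n\|_I^2\le C(\gamma_n^2+\delta_n^2)\le C(c_1^{-1}\omega_n\gamma_n^2+\delta_n^2).
$$
So in both cases $x_n$ is bounded by the right side of \eqref{eq:recursion}.

We sum over $n\ge1$ and fix $c_1$ so small that the terms $Cc_1x_{n+1}$ can be absorbed, which is allowed by \eqref{eq:sums}. In \eqref{eq:flux} we use $2\epsilon\beta_n\gamma_{n-1}\le x_n+\omega_n\gamma_{n-1}^2$. With $y(t)=\epsilon^2\|(N+1)^{1/2}\Xi(t)\|^2$, the result is
\begin{equation}\label{eq:key}
\|N^{1/2}\Xi(T)\|^2+\sum_{n\ge1}x_n\le C\nu+C\sum_{n\ge0}\omega_n\gamma_n^2\le C\nu+C\int_0^T\omega(y(t))\,dt .
\end{equation}
The last step is Jensen's inequality.

This is an inequality of Osgood type. It shows that $y(T)\le\bar y(T):=C\epsilon^2(1+\int_0^T\omega(y)\,dt)$. As long as $\bar y\le1/2$ we have $\bar y'\le C\epsilon^2\bar y\ln(1/\bar y)$, and integration gives
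$$
\min\{\bar y(T),1/2\}\le\bar y(0)^{\exp(-C\epsilon^2T)} .
$$
Since $y$ is bounded, this proves \eqref{eq:scatnumber}.

For fixed $n$, the time $L_n$ is comparable to $\alpha^2/\ln\alpha$. If $T\le L_\nu$, then $s\le1$, and \eqref{eq:scatnumber} shows that $y\le C\epsilon^2$ on $I$. Inserting this into \eqref{eq:key} and \eqref{eq:recursion}, we obtain for $T\le L_\nu$
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\|N^{1/2}\Xi(t)\|^2\le C(\nu+s),\qquad\beta_{\nu+1}^2+\beta_{\nu+2}^2\le C(\nu+s)\ln\alpha,\qquad X_\nu\le C .
\end{equation}

\subsection{Comparison with the linear evolution}

It remains to prove \eqref{eq:scatnorm}. We may assume $T\le L_\nu$, since otherwise $s\ge c$. For $Z(t)=e^{-ith_\phi}\psi\otimes\xi$ we have
$$
i\frac d{dt}\langle Z,\Xi\rangle=\langle Z,(h(t)-h_\phi+\epsilon^2\nu)\Xi_\nu\rangle+\epsilon\langle Z,b(G)\Xi_{\nu+1}\rangle+\epsilon\langle b(G)Z,\Xi_{\nu-1}\rangle .
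$$
By \eqref{eq:hom}, $[e^{-ith_\phi}\psi]_{L_\nu,I}\le C$. Hence \eqref{eq:norms}, \eqref{eq:annbound} and \eqref{eq:apriori} give
$$
\|\jx^{-1/2}Z\|_I^2+\|\jx^{-1/2}\Xi_\nu\|_I^2\le C\ln\alpha,\qquad\|b(G)Z\|_I^2\le C\nu\ln\alpha .
$$
Since $|h(t)-h_\phi|\le C\epsilon^2T\jx^{-1}$ on $I$, we conclude that
$$
|1-\langle Z(T),\Xi(T)\rangle|\le C\epsilon^2T\ln\alpha+C\epsilon\sqrt{T(\nu+s)\ln\alpha}\le C(s+\sqrt{\nu s}).
$$
Both vectors are normalized, so this proves Proposition \ref{scattering}.\qed

\section{Proof of Theorem \ref{optimal}}

Let $T=s\alpha^2/\ln\alpha$. The supremum in the theorem increases with $s$, so we may take $s$ small. Choose $f_0\in C_c^\infty(0,\infty)$ with $0\le f_0\le1$ and $f_0(h_\phi)\psi\ne0$. Then
$$
\sup_{t\le T}\bigl\|\bigl(f_0(h(t))\U(t)-\U(t)f_0(h_\phi)\bigr)\psi\otimes\Omega\bigr\|\to0 .
$$
For $\psi\in H^1$ this follows from Lemma \ref{energy} and \eqref{eq:crude}, and in general by density. Both $f_0(h(t))$ and the Weyl operators are contractions that map $\mathcal S_m$ into itself. We may therefore replace $\psi$ by a multiple of $f_0(h_\phi)\psi$. We are then in the setting of Proposition \ref{scattering} with $\nu=0$, and we need a lower bound on
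$$
d=\sup_{t\le T}\dist(\Xi(t),\mathcal S_m).
$$
Below, constants are independent of $s$ and $m$, and $\alpha$ is large depending on $s$.

\subsection{Reduction to the free evolution}

For small $s$ we have $T\le L_0$. By \eqref{eq:apriori} and Lemma \ref{energy}, for $t\le T$,
$$
\|\Xi_0(t)\|^2\ge\tfrac34,\qquad\|\jp\Xi_0(t)\|\le C,\qquad\|\jp\Xi_1(t)\|\le C\sqrt s .
$$
Since $X_0\le C$, we have $\|1_{|x|<2\kappa T}\Xi_0\|_I^2\le C\kappa T$ for all $\kappa>0$. We fix $\kappa$, independently of $s$, so small that $\|1_{|x|<2\kappa T}\Xi_0(t_0)\|^2\le1/4$ for some $t_0\le T/2$. Let $\zeta$ be a smooth function of $x/(\kappa T)$ with values in $[0,1]$, equal to $0$ for $|x|\le\kappa T$ and to $1$ for $|x|\ge2\kappa T$. By \eqref{eq:decay},
\begin{equation}\label{eq:zeta}
\|(\zeta h(t)-p^2\zeta)\jp^{-1}\|\le C/T,\qquad\text{and hence}\qquad\|\zeta f(h(t))-f(p^2)\zeta\|\le C/T .
\end{equation}
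Put $T'=sT$ and $w_n(t)=e^{itp^2}\zeta\,\Xi_n(t_0+t)$ for $0\le t\le T'$, and let $w=w_0(0)$. Then $\|w\|^2\ge1/2$. Lemma \ref{energy} and \eqref{eq:zeta} give $\|(1-f(p^2))w\|\to0$, so
\begin{equation}\label{eq:mass}
\int_{q^2\in\supp f}|\hat w(q)|^2\,dq\ge\tfrac14 .
\end{equation}
By \eqref{eq:apriori}, $\epsilon\sqrt{T'}(\beta_1+\beta_2)\le Cs^{3/2}$. We integrate \eqref{eq:hierarchy} for $n=0,1$, using \eqref{eq:zeta} and $\epsilon^2\le1/T$. This yields $\|w_0(t)-w\|\le Cs$ and
\begin{equation}\label{eq:born}
\Bigl\|w_1(T')-w_1(0)+i\epsilon\int_0^{T'}e^{itp^2}b^*(G)e^{-itp^2}w_0(t)\,dt\Bigr\|\le Cs^{3/2}.
\end{equation}

\subsection{Lower bound on the emission}

We describe one-phonon vectors by the momenta of the electron and the phonon. Then
$$
\bigl(e^{itp^2}b^*(G)e^{-itp^2}u\bigr)(q+k,k)=|k|^{-1}e^{it(k^2+2q\cdot k)}\hat u(q).
$$
Let $\chi(q,k)$ be the characteristic function of the set where
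$$
q^2\in\supp f,\qquad\alpha^{-1/2}\le|k|\le\alpha^{-1/4},\qquad|k^2+2q\cdot k|\le1/T',
$$
and define a test vector by $\Theta(q+k,k)=|k|^{-1}\chi(q,k)\hat w(q)$. For fixed $q$ and $|k|$, the last condition restricts the cosine of the angle between $q$ and $k$ to an interval of length $(T'|q||k|)^{-1}$. For large $\alpha$ this interval lies in $[-1,1]$. Therefore, with $\Lambda=(\ln\alpha)/T'$,
$$
\int\frac{dk}{k^2}\,\chi(q,k)=\frac{\pi\Lambda}{2|q|}\qquad\text{if }q^2\in\supp f .
$$
It follows that $\|\Theta\|^2\le C\Lambda$. Moreover, $\cos(t(k^2+2q\cdot k))\ge\cos1$ on the support of $\chi$, and so \eqref{eq:mass} implies
$$
\re\langle\Theta,e^{itp^2}b^*(G)e^{-itp^2}w_0(t)\rangle\ge(c-Cs)\Lambda .
$$
Since $\epsilon T'\sqrt\Lambda=s$, we deduce from \eqref{eq:born} that, for small $s$,
\begin{equation}\label{eq:lower}
|\langle\Theta,w_1(T')-w_1(0)\rangle|\ge cs\sqrt\Lambda .
\end{equation}

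\subsection{Bound on product states}

We claim that
\begin{equation}\label{eq:product}
|\langle\Theta,u\otimes g\rangle|\le C\alpha^{3/4}(T')^{-1}\|u\|\|g\|=Cs^{-1}\alpha^{-1/4}\sqrt\Lambda\,\|u\|\|g\| .
\end{equation}
Let $A_j=\{q:j\le T'q^2<j+1\}$. If $q\in A_j$ and $\chi(q,k)\ne0$, then $q+k\in\tilde A_j=A_{j-1}\cup A_j\cup A_{j+1}$. For fixed $k$ such $q$ lie in a slab of thickness $(T'|k|)^{-1}$, and each plane section of $A_j$ has area at most $\pi/T'$. By Cauchy--Schwarz, the region $q\in A_j$ contributes to $|\langle\Theta,u\otimes g\rangle|$ at most
$$
\|1_{A_j}\hat w\|\,\|1_{\tilde A_j}\hat u\|\Bigl(\int_{|k|\ge\alpha^{-1/2}}dk\,\frac{|g(k)|^2}{k^2}\,\frac{\pi}{(T')^2|k|}\Bigr)^{1/2}.
$$
Summation over $j$ proves \eqref{eq:product}.

The vectors $w_1(0)$ and $w_1(T')$ have norm at most one and distance at most $d\le1$ from $\mathcal S_m$. We apply \eqref{eq:product} to the Schmidt decomposition of their approximants in $\mathcal S_m$. Then \eqref{eq:lower} gives $cs\le Cd+C\sqrt m\,s^{-1}\alpha^{-1/4}$. Letting $\alpha\to\infty$ proves Theorem \ref{optimal}.\qed

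\section{Proof of Theorem \ref{alpha} and Corollary \ref{rank}}\label{sec:alpha}

Here $\phi\in L^2(\R^3)$ is arbitrary, and we write $h=h_\phi=p^2+V$. We call the ranges of $P_c$ and of the $P_E$ \emph{blocks}. On each block, tensored with $\F$, the operator $K$ changes $N$ by one, and $K(N+1)^{-1/2}$ is bounded by \eqref{eq:basic}. Vectors $\Xi$ in this subspace with finitely many phonons therefore satisfy
\begin{equation}\label{eq:analytic}
\|K^j\Xi\|\le C^{j+1}\sqrt{j!}\,.
\end{equation}
By Nelson's analytic vector theorem $K$ is essentially self-adjoint on these vectors, and we define $K$ as the direct sum of the closures. By \eqref{eq:analytic}, $e^{-isK}\Xi$ is smooth in $s$ with values in the domain of every power of $N$.

We use \eqref{eq:frame} with constant $\phi$, so that $H=h+\epsilon\Phi(G+\phi)+\epsilon^2N$. By linearity and density it suffices to prove Theorem \ref{alpha} in the following two cases. As in the adiabatic theorem without a gap \cite{AvEl}, we use a corrector that is regularized by a parameter $\eta>0$. Residuals are measured in $H^{-1}\otimes\F$.

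\subsection{Eigenspaces}

Let $\Xi\in\ran P_E\otimes\F$ have finitely many phonons. With $s=\epsilon t$, put
$$
\Upsilon_s=(1-P_E)\Phi(G)e^{-isK}\Xi,\qquad Z=e^{-itE}\bigl(e^{-isK}\Xi-\epsilon(h-E-i\eta)^{-1}\Upsilon_s\bigr).
$$
Then
$$
(i\partial_t-H)Z=i\epsilon\eta\,e^{-itE}(h-E-i\eta)^{-1}\Upsilon_s+O_\eta(\epsilon^2),\qquad\|Z\|_\Q\le C+O_\eta(\epsilon).
$$
By Lemma \ref{stability}, the limes superior of the squared supremum in Theorem \ref{alpha} is at most
$$
C\int_0^{s_0}\|\eta(h-E-i\eta)^{-1}(h+C)^{-1/2}\Upsilon_s\|\,ds .
$$
Since $P_E\Upsilon_s=0$, this tends to zero as $\eta\to0$, by the spectral theorem and dominated convergence.

\subsection{The continuous subspace}

Let $\Xi=\psi\otimes\xi$, where $\psi\in H^2\cap\ran P_c$ and $\xi$ has finitely many phonons. Put $\xi_s=e^{-is\Phi(\phi)}\xi$, $Z_0=e^{-ith}\psi\otimes\xi_{\epsilon t}$ and, for $\Lambda>0$,
$$
\Gamma=\int_{|k|<\Lambda}\frac{dk}{|k|}\,b_k^*\,e^{ik\cdot x}(k^2+2k\cdot p-i\eta)^{-1}.
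$$
Since $[p^2,\Gamma]=b^*(1_{|k|<\Lambda}G)+i\eta\Gamma$, the vector $Z=Z_0-\epsilon\Gamma Z_0$ satisfies
\begin{equation}\label{eq:residual}
(i\partial_t-H)Z=\epsilon\bigl(i\eta\Gamma-b^*(1_{|k|>\Lambda}G)\bigr)Z_0+\epsilon\bigl([V,\Gamma]-b(G)\bigr)Z_0+O_{\eta,\Lambda}(\epsilon^2).
\end{equation}
We use the inequality $\|\int dk\,u_k\otimes b_k^*\xi\|^2\le\|(N+1)^{1/2}\xi\|^2\int dk\,\|u_k\|^2$. Uniformly in $q\in\R^3$,
$$
\int\frac{dk}{k^2}\,\frac{\eta^2}{\eta^2+(k^2+2k\cdot q)^2}\le C\eta^{1/2},\qquad\int_{|k|>\Lambda}\frac{dk}{k^2(1+(q+k)^2)}\le\frac C\Lambda .
$$
For the first bound, use polar coordinates and $|r(r+r')|\ge\min\{r^2,(r+r')^2\}$. For the second, treat $|q+k|<\Lambda$ directly and the rest by Cauchy--Schwarz. Hence the first term in \eqref{eq:residual} has norm at most $C\epsilon(\eta^{1/4}+\Lambda^{-1/2})$.

The map $\mathcal C_s:u\mapsto([V,\Gamma]-b(G))\,u\otimes\xi_s$ is compact from $H^1$ to $L^2\otimes\F$. For the commutator, this follows from the compactness of $V:H^1\to L^2$ for each fixed $k$, and dominated convergence. For $b(G)$ we use \eqref{eq:basic} to approximate $\xi_s$ by linear combinations of vectors $b^*(g_1)\cdots b^*(g_n)\Omega$, which leaves the compact operators $v_{g_i}$. Since $\mathcal C_s$ is norm continuous in $s\in[0,s_0]$, the RAGE theorem \cite[Theorem 5.8]{CFKS} implies
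$$
\lim_{\alpha\to\infty}\epsilon\int_0^{s_0\alpha}\|\mathcal C_{\epsilon t}e^{-ith}\psi\|\,dt=0 .
$$
We apply Lemma \ref{stability}, let $\alpha\to\infty$, and then let $\eta\to0$ and $\Lambda\to\infty$. This proves Theorem \ref{alpha}.\qed

\subsection{Proof of Corollary \ref{rank}}

The set $\mathcal P_m$ is invariant under Weyl operators and under operators acting on the electron. By Theorem \ref{alpha}, the limit equals $\sup_{s\le s_0}\dist(e^{-isK}\psi\otimes\Omega,\mathcal P_m)$. The operator $K$ acts as $\Phi(\phi)$ on $\ran P_c\otimes\F$. It acts as $\Phi(\phi+\sigma_u)$ on $u\otimes\F$ if $u$ is a normalized eigenfunction for a simple eigenvalue. This proves the `if' part.

Conversely, assume that $\Xi^s=e^{-isK}\psi\otimes\Omega$ lies in the closure of $\mathcal P_m$ for $0<s\le s_0$. This property is preserved when we project onto finitely many blocks, and it suffices to prove the conclusion for all such projections. So we may assume that $\psi$ lies in a finite sum of blocks.

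For real $U\in C_c^\infty(\R^3)$ define $z_U\in L^2(\R^3)$ by $\langle z_U,G_x\rangle=U(x)$, and put $A_U=\sum_EP_EUP_E$. We say that an $L^2(\R^3)$-valued function of $U$ has \emph{rank at most $m$} if its translates span a space of dimension at most $m$. This property passes to pointwise limits, because linear independence can be tested at finitely many points. It holds for $U\mapsto\langle e^{b^*(z_U)/s}\Omega,\Xi\rangle_\F$ if $\Xi\in\mathcal P_m$, since this function is a sum of $m$ exponentials with vector coefficients. Hence it holds for $\Xi=\Xi^s$.

We expand both exponentials. By \eqref{eq:analytic} the double series converges uniformly for $0<s\le1$. Since $[b(z_U),K]=\langle z_U,\phi\rangle+A_U$, we obtain
$$
\lim_{s\to0}\langle e^{b^*(z_U)/s}\Omega,\Xi^s\rangle_\F=\sum_{n\ge0}\frac{(-i)^n}{(n!)^2}\langle\Omega,b(z_U)^nK^n\psi\otimes\Omega\rangle_\F=e^{-i\langle z_U,\phi\rangle}e^{-iA_U}\psi .
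$$
Thus the bounded function $U\mapsto e^{-iA_U}\psi$ has rank at most $m$. On the span of its translates, the translations are commuting isometries for the supremum norm, so they can be diagonalized simultaneously. Their joint eigenvectors are characters times constant vectors, and they are continuous along lines. Therefore
$$
e^{-iA_U}\psi=\sum_{j=1}^{m'}e^{-i\lambda_j(U)}w_j,\qquad m'\le m,
$$
with distinct real linear functionals $\lambda_j$ and vectors $w_j\ne0$. In particular $\psi=\sum_jw_j$. Replacing $U$ by $tU$, we see that $A_Uw_j=\lambda_j(U)w_j$ whenever the numbers $\lambda_j(U)$ are distinct. By linearity this holds for all $U$.

Let $(w,\lambda)$ be one of the pairs $(w_j,\lambda_j)$, and suppose that $w_E=P_Ew\ne0$ for some $E$. Then $\lambda(U)\|w_E\|^2=\int U|w_E|^2$. So $\lambda\ne0$, and therefore $P_cw=0$. If $u\in\ran P_E$ is orthogonal to $w_E$, then $\int U\bar uw_E=0$ for all $U$. Eigenfunctions lie in $H^2$ and are continuous, so $u$ vanishes on a non-empty open set. Unique continuation for potentials in $L^{3/2}_{\mathrm{loc}}$ \cite{JeKe} gives $u=0$. Hence $E$ is simple.

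Finally, if also $P_{E'}w\ne0$, then the real normalized eigenfunctions for $E$ and $E'$ have the same modulus. Such functions agree up to a sign on a ball where they do not vanish, which forces $E=E'$. Thus each $w_j$ lies in $\ran P_c$ or is an eigenfunction for a simple eigenvalue.\qed

\appendix

\section{Resolvent bounds}

We prove Lemma \ref{resolvent}. The arguments are of a standard type (see \cite{PeVe,BRVV} for related bounds), but we need uniformity in $\theta$ and in the centers of the balls. Write $h=h_{e^{-i\theta}\phi}=p^2+V$ and $R(z)=(h-z)^{-1}$, where $z=\lambda+i\eta$ with $0<|\eta|\le1$. In the first three steps $\lambda\in\supp f$.

\emph{Step 1.} We show that, uniformly in $\theta$ and $z$,
\begin{equation}\label{eq:lap}
\|\jx^{-1}R(z)\jx^{-1}\|\le C .
\end{equation}
We use Mourre's theorem \cite{Mo} in the following form. Let $H$ and $A$ be self-adjoint, let $e^{isA}$ act locally boundedly on the domain of $H$, and let $[H,A]$ and $[[H,A],A]$ be $H$-bounded. If $1_{\mathcal I}(H)i[H,A]1_{\mathcal I}(H)\ge c1_{\mathcal I}(H)$ for an open interval $\mathcal I$ and some $c>0$, then $\langle A\rangle^{-1}(H-z)^{-1}\langle A\rangle^{-1}$ is uniformly bounded for $\re z$ in compact subsets of $\mathcal I$.

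For $A=\frac12(x\cdot p+p\cdot x)$ we have $i[h,A]=2h-(2V+x\cdot\nabla V)$, and the last term is $h$-compact. By \eqref{eq:decay} and the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{ReSi}, $h$ has no positive eigenvalues. So for each $\theta_0$ and $\lambda_0>0$ there is a continuous $g$, supported in $(3\lambda_0/4,2\lambda_0)$ and equal to one on an open interval $\mathcal I\ni\lambda_0$, such that
$$
\|g(h)(2V+x\cdot\nabla V)g(h)\|<\lambda_0/2
$$
at $\theta=\theta_0$. By norm continuity this persists for $\theta$ near $\theta_0$, and it gives the commutator bound with $c=\lambda_0$. We apply Mourre's theorem to the direct sum of the operators $h$ over a countable dense set of these $\theta$. Continuity in $\theta$ and compactness of $[0,2\pi]\times\supp f$ then give a uniform bound on $\langle A\rangle^{-1}R(z)\langle A\rangle^{-1}$. Now \eqref{eq:lap} follows from
$$
R(z)=R(i)+(z-i)R(i)^2+(z-i)^2R(i)R(z)R(i),
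$$
since $AR(\pm i)\jx^{-1}$ is uniformly bounded.

\emph{Step 2.} Let $F\in L^2$ and $u=R(z)F$. We claim that
\begin{equation}\label{eq:morawetz}
\|u\|_*^2:=\sup_{y,\ r\ge1}\frac1r\int_{B(y,r)}(|u|^2+|\nabla u|^2)\le CQ,\qquad Q=\int|F|(|u|+|\nabla u|)+\|\jx^{-1}u\|^2 .
\end{equation}
The function $M=(r^2+|x-y|^2)^{1/2}$ satisfies $|\nabla M|\le1$, $|\Delta M|\le3$, $D^2M\ge r^2M^{-3}$ and $\Delta^2M=-15r^4M^{-7}$. We pair the equation for $u$ with $\tilde u=\nabla M\cdot\nabla u+\frac12(\Delta M)u$ and take real parts. This gives
$$
\int\Bigl(\nabla\bar u\cdot D^2M\,\nabla u-\frac14(\Delta^2M)|u|^2\Bigr)=\re\langle\tilde u,F+i\eta u\rangle+\frac12\int(\nabla M\cdot\nabla V)|u|^2 .
$$
Pairing the equation with $u$ shows that $|\eta|\,\|u\|_{H^1}^2\le CQ$. Since $|\nabla V|\le C\jx^{-2}$, we obtain $\int_{B(y,r)}(|\nabla u|^2+r^{-2}|u|^2)\le CrQ$.

Next let $0\le\zeta\le1$ equal one on $B(y,r)$, vanish outside $B(y,2r)$ and satisfy $|\nabla\zeta|\le C/r$. Pairing the equation with $\zeta^2u$, we find
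$$
\lambda\|\zeta u\|^2\le C\int_{B(y,2r)}(|\nabla u|^2+r^{-2}|u|^2)+\|Vu\|\,\|\zeta u\|+Q .
$$
As $\lambda\ge c$ and $\|Vu\|^2\le CQ$, this proves \eqref{eq:morawetz}.

\emph{Step 3.} A dyadic decomposition gives $\|\jx^{-1}(|u|+|\nabla u|)\|\le C\|u\|_*$. So \eqref{eq:lap} and \eqref{eq:morawetz} imply $\|u\|_*\le C\|\jx F\|$. Let $B$ and $B'$ have radii $r$ and $r'$. By duality, $\|\jx^{-1}R(z)1_{B'}\|\le C\max\{r',1\}^{1/2}$. If $F$ is supported in $B'$, a second use of \eqref{eq:morawetz} therefore gives $\|u\|_*\le C\max\{r',1\}^{1/2}\|F\|$. By interior elliptic regularity and Sobolev's inequality, $\|u\|_\infty\le C(\|u\|_*+\|F\|)$. Hence
$$
\|1_BR(z)1_{B'}\|\le C\min\{r^{3/2},r^{1/2}\}\max\{r',1\}^{1/2}.
$$
For $r\le r'$ the right side is at most $C\rho(B)^{1/2}\rho(B')^{1/2}$, where $\rho(B)=\min\{r^{3/2},r\}$. For $r>r'$ the same bound on the operator follows by taking adjoints.

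\emph{Step 4.} Now let $\lambda\in\R$ and write $f(h)R(z)=f(\lambda)R(z)+(f(h)-f(\lambda))R(z)$. By the spectral theorem the last operator is uniformly bounded from $H^{-1}$ to $H^1$. By Hardy's inequality, $\|1_B\jp^{-1}\|\le C\rho(B)^{1/2}$. Thus
$$
\|1_Bf(h)R(z)1_{B'}\|\le C\rho(B)^{1/2}\rho(B')^{1/2}.
$$
Since $f^2\le f$, we deduce
$$
|\eta|\,\|f(h)R(z)1_BF\|^2\le|\im\langle1_BF,f(h)R(z)1_BF\rangle|\le C\rho(B)\|F\|^2,
$$
and the same bound holds for the adjoint. Finally, $\|f(h)R(z)\|\le|\eta|^{-1}$. For $|\eta|=1/L$ these bounds together are the assertion of Lemma \ref{resolvent}.\qed

\end{document}
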